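\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Dtriv}{\mathbf{D}_{\mathrm{triv}}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tensor}{Tensor}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Proj}{Proj}
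\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\fdmod}{mod}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}

\title{Tensor Ideals for Quantum Groups via Wall Crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_{\zeta}(\fg)$ be Lusztig's quantum group at a root of unity whose order exceeds
the Coxeter number. We give a short proof of the theorem of Boe, Kujawa, and Nakano that
nilpotent orbits classify the thick tensor ideals of $\stmod(U_{\zeta}(\fg))$ and describe
its Balmer spectrum. The argument uses only bounded complexes of finite-dimensional
modules. Its main inputs are Kempf vanishing, the linkage principle, and the
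Ginzburg--Kumar computation of cohomology.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a complex simple algebraic group with Lie algebra $\fg$ and nilpotent cone
$\NN$, and let $\zeta$ be a root of unity of order $\ell>h$ as in
Section~\ref{SS:notation}. Ginzburg and Kumar \cite{GK} identified the cohomology ring of
the small quantum group $u_{\zeta}(\fg)$ with $\C[\NN]$. Consequently each
finite-dimensional module for the big quantum group $U_{\zeta}(\fg)$ has a support
variety, which is a closed union of nilpotent orbits. By work of Ostrik \cite{Ost} and
Bezrukavnikov \cite{Bez}, these varieties govern the tensor ideals of tilting modules.
Boe, Kujawa, and Nakano \cite[Theorems 7.5.1 and 7.6.1]{BKN} treated all
finite-dimensional modules. Their theorem says that support varieties classify the thick
tensor ideals of the stable module category, and that its spectrum in the sense of Balmer
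\cite{Bal} is
\[
\Spc(\stmod(U_{\zeta}(\fg)))\cong G\text{-}\Proj(\C[\NN]).
\]

Two statements lie behind this. One is a version of Hopkins' theorem: if the support of
$N$ is contained in that of $M$, then $N$ lies in the ideal generated by $M$. The proof in
\cite{BKN} passes to infinitely generated modules and their local supports \cite{BIK},
degenerates the small Borel algebra to its associated graded algebra, and applies rank
varieties for quantum complete intersections \cite{BEH}. The other statement is that every
orbit closure is a support. It is deduced there from Bezrukavnikov's computation of the
cohomology of tilting modules \cite{Bez}, which rests on the equivalences of Arkhipov,
Bezrukavnikov, and Ginzburg \cite{ABG} with coherent and perverse sheaves.

We know of no other proof of the theorem. Coulembier \cite{Cou} recently reproved one of
its steps, the naturality of supports, by means of hypersurface support. Gruber's
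description of the ideals by minimal tilting complexes \cite{Gru} relies on \cite{BKN}.
Negron and Pevtsova \cite{NP} study the spectrum for the small quantum group through the
Springer resolution; outside type $A$ their results on the spectrum depend on conjectures
about the quantum Borel.

\subsection{}
The goal of this paper is to prove the theorem, under the same hypotheses, without any of
these tools. The main idea is to work over the Borel subalgebra only with the category
$\Dtriv$ of complexes built from the characters in $\ell\Z\Phi$. Over $u_{\zeta}(\fb)$
such a complex is built from the trivial module, whose cohomology is a polynomial ring.
Hopkins' theorem for these complexes is therefore a matter of commutative algebra
(Section~\ref{S:borel}).

Wall crossing carries this back to $U_{\zeta}(\fg)$ (Section~\ref{S:wall}). Write $\Ind$
for derived induction. A single exact triangle shows that for $Q\in\Dtriv$ all twists
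$\Ind(Q\otimes\lambda)$ lie in the tensor ideal generated by $\Ind Q$. The same triangle
gives a short proof that $\Ind$ identifies $\Dtriv$ with the derived category of the
principal block. Given $M$, we write the principal component of $M\otimes M^{*}$ as
$\Ind Q$ and apply the Borel case to $Q$.

Section~\ref{S:classification} supplies the two remaining ingredients. Orbit closures are
realized by equivariant Koszul objects, which we cut out using the braiding. Naturality is
obtained from the Steinberg module of a minimal parabolic subalgebra.

\subsection{Sources of the Method}
The equivalence in Theorem~\ref{T:induction} is the induction theorem
\cite[Theorem 3.5.5]{ABG}, for which see also \cite{HKS} and \cite{AR}. The idea of
proving it by comparing dimensions across walls comes from \cite{ABG}. We include a
complete proof, in which faithfulness is a formal consequence of the dimension count.
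Proposition~\ref{P:smallHopkins} adapts the residue objects of Dell'Ambrogio and Stanley
\cite{DS} to a category without a braiding, with a Noetherian induction in the spirit of
Hopkins \cite{Hop} and Carlson--Iyengar \cite{CI}. The use of tensor powers of the fiber
of a coevaluation map is standard; see \cite{Bal2}. Theorem~\ref{T:naturality} combines
\cite[Theorem 6.1]{Dr} and \cite[Theorem 7.3.3]{BKN}, and is reproved here. The induction
on Bruhat length at the end of its proof follows \cite{BKN}, as does the formal passage
from Hopkins' theorem and realization to the classification. No result of \cite{BKN} is
assumed.

\section{Preliminaries}

\subsection{Notation}\label{SS:notation}
\begin{enumerate}
\item $G$: a simple, simply connected group over $\C$, with maximal torus $T$, roots
$\Phi$, simple roots $\Pi$, Weyl group $W$, and Coxeter number $h$.
\item $X(T)$: the weight lattice, with fundamental weights $\omega_{i}$ and
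$\rho=\sum\omega_{i}$. The highest short root is $\alpha_{0}$, and
$\langle\alpha_{0},\alpha_{0}\rangle=2$.
\item $B$: the Borel subgroup for the negative roots. Its Lie algebra $\fb$ has
nilradical $\fu$, and $d=\dim\fu$.
\item $P$: a parabolic subgroup containing $B$, with Lie algebra $\fp$.
\item $\ell$: an odd integer with $\ell>h$, prime to $3$ in type $G_{2}$.
\item $\zeta\in\C$: a primitive $\ell$th root of unity.
\item $W_{\ell}=W\ltimes\ell\Z\Phi$: the affine Weyl group, with the dot action.
\item $U_{\zeta}(\fp)\supseteq u_{\zeta}(\fp)$: Lusztig's big and small quantum groups.
\end{enumerate}

Modules are finite-dimensional weight modules of type $1$. A weight $\lambda$ also denotes
the corresponding one-dimensional $U_{\zeta}(\fb)$-module; these are all the simple
$U_{\zeta}(\fb)$-modules. For each of the Hopf algebras $H$ above, $\bD(H)$ is the bounded
derived category of $\fdmod(H)$. It is rigid monoidal and idempotent complete. Set
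\[
\bD=\bD(U_{\zeta}(\fg)),\qquad \bD_{B}=\bD(U_{\zeta}(\fb)).
\]
Restriction functors are omitted from the notation. We write $\Thick(-)$ for the thick
subcategory generated by a class of objects, and $\Tensor(M)$ for the thick tensor ideal
of $\bD$ generated by $M$. Let $\Dtriv\subseteq\bD_{B}$ be the triangulated subcategory
generated by the characters $\ell\nu$, $\nu\in\Z\Phi$.

\subsection{Standard Results}\label{SS:standard}
The following list contains the results about quantum groups that we quote.

\begin{enumerate}
\item[(F1)] \emph{Frobenius} \cite{Lus,GK,BNPP}. There is an exact tensor functor
$E\mapsto E^{[1]}$ from $P$-modules to $U_{\zeta}(\fp)$-modules. It multiplies weights by
$\ell$, and $u_{\zeta}(\fp)$ acts trivially on $E^{[1]}$. For $Y\in\bD(U_{\zeta}(\fp))$
the groups $\HH^{j}(u_{\zeta}(\fp),Y)$ are $P$-modules, and there is a spectral sequence,
functorial in $Y$,
\[
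\HH^{i}(P,\HH^{j}(u_{\zeta}(\fp),Y))\Rightarrow\HH^{i+j}(U_{\zeta}(\fp),Y).
\]
It applies to $\Ext$ groups through $\Ext^{\bullet}(Y',Y)=\HH^{\bullet}(Y\otimes Y'^{*})$.
In particular, morphism spaces in $\bD$ and $\bD_{B}$ are finite-dimensional.

\item[(F2)] \emph{Cohomology} \cite{GK}; see also \cite{BNPP,Dr}. There are equivariant
isomorphisms
\[
R:=\HH^{\bullet}(u_{\zeta}(\fg),\C)\cong\C[\NN],\qquad
S:=\HH^{\bullet}(u_{\zeta}(\fb),\C)\cong\C[\fu],
\]
with linear functions in degree two, and $R\to S$ is restriction of functions. For
$Y\in\bD(u_{\zeta}(\fb))$ the $S$-module $\HH^{\bullet}(u_{\zeta}(\fb),Y)$ is finitely
generated.

\item[(F3)] \emph{Induction} \cite{APW,AW,And,RH}. Restriction $\bD\to\bD_{B}$ has a right
adjoint $\Ind$, the derived induction functor. For dominant $\lambda$, the complex
$\Ind\lambda$ is a module $H^{0}(\lambda)$ in degree zero. Its socle is the simple module
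$L(\lambda)$, its endomorphisms are scalars, and $H^{0}(0)=\C$. For $M,N\in\bD$ the
canonical map
\[
M\otimes\Ind Y\otimes N\to\Ind(M\otimes Y\otimes N)
\]
is an isomorphism (the tensor identity). Hence $\Ind M\cong M$ naturally for $M\in\bD$,
and restriction $\bD\to\bD_{B}$ is faithful.

\item[(F4)] \emph{Linkage} \cite{And}. One has $\bD=\bigoplus\bD_{\lambda}$, summed over
the $W_{\ell}$-orbits in $X(T)$, where $\bD_{\lambda}$ is generated by the simple modules
with highest weight in $W_{\ell}\cdot\lambda$. Write $\pr_{\lambda}$ for the projection.
Then $\Ind\lambda\in\bD_{\lambda}$ for all $\lambda\in X(T)$. If $\lambda$ is dominant and
$w\in W$, then $L(\lambda)$ occurs exactly once as a composition factor of the total
cohomology of $\Ind(w\cdot\lambda)$, and the other factors have smaller highest weights.

\item[(F5)] \emph{Braiding} \cite[Chapter 32]{Lus}. The category $\fdmod(U_{\zeta}(\fg))$,
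and hence $\bD$, is braided. The braiding is the composite of the flip, a factor
$\zeta^{\pm\langle\lambda,\mu\rangle}$ on weight spaces, and the quasi-$R$-matrix, which
lies in $u_{\zeta}(\fg)\otimes u_{\zeta}(\fg)$. It is just the flip when one factor is
$E^{[1]}$ for a $G$-module $E$ with weights in $\Z\Phi$.

\item[(F6)] \emph{Projectives} \cite{APW,APW2}. The category $\fdmod(U_{\zeta}(\fg))$ has
enough projectives. They coincide with the injectives and remain projective over
$u_{\zeta}(\fg)$. Hence $\stmod(U_{\zeta}(\fg))$ is the Verdier quotient of $\bD$ by the
ideal of bounded complexes of projectives \cite{KV}.
\end{enumerate}

\subsection{Support Varieties}\label{SS:supports}
A homogeneous element $f\in R$ of degree $n$ is a morphism $\C[-n]\to\C$ over each
$u_{\zeta}(\fp)$. Since $n$ is even, these shifts introduce no signs and we often suppress
them. The maps $f\otimes Y$ are natural in $Y\in\bD(u_{\zeta}(\fp))$ and make all $\Ext$
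groups into $R$-modules. Say that $f$ \emph{kills} $Y$ if $f\otimes Y=0$. Let
$V_{\fp}(Y)\subseteq\NN$ be the common zero set of the homogeneous elements that kill $Y$.
It is a closed cone, and it is empty only for $Y=0$. We write $\ZZ(-)$ for zero sets.

The following properties will be used freely. If $f$ and $g$ kill two terms of a triangle,
then $fg$ kills the third. Hence the objects supported in a given closed set form a thick
subcategory. It is clear that
\[
V_{\fp}(Y\oplus Y')=V_{\fp}(Y)\cup V_{\fp}(Y'),\qquad
V_{\fp}(Y\otimes Y')\subseteq V_{\fp}(Y),\qquad
V_{\fb}(Y)\subseteq V_{\fp}(Y)\cap\fu .
\]
As $R\to S$ is onto, $V_{\fb}$ can be computed with $S$ in place of $R$. Finally,
$V_{\fp}(Y)$ is $P$-stable for $Y\in\bD(U_{\zeta}(\fp))$. Indeed, $f\mapsto f\otimes Y$ is
induced in cohomology by the coevaluation $\C\to Y\otimes Y^{*}$, so it is
$P$-equivariant.

Let $E$ be a $G$-submodule of the degree $n$ component $R^{n}$. Its weights lie in
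$\Z\Phi$. Since $G$ has no higher cohomology, (F1) gives
$\Hom_{\bD}(E^{[1]}[-n],\C)=\Hom_{G}(E,R^{n})$. The inclusion thus defines a morphism
\begin{equation}\label{E:phi}
\phi_{E}:E^{[1]}[-n]\to\C\quad\text{in }\bD.
\end{equation}
Over $u_{\zeta}(\fg)$ its source is a sum of copies of $\C[-n]$, and its components form a
basis of $E$. Naturality of the braiding with respect to $\phi_{R^{n}}$, together with
(F5), shows that
\begin{equation}\label{E:central}
f\otimes M=M\otimes f\quad\text{over $u_{\zeta}(\fg)$, for $f\in R^{n}$ and $M\in\bD$.}
\end{equation}

Every nonempty closed $G$-stable subset $Z\subseteq\NN$ equals $\ZZ(E)$ for some such $E$.
Indeed, nilpotent orbits are stable under scaling and $R$ is generated in degree two, so
one can take the component of the ideal of $Z$ in any large even degree.

\section{Supports for the Borel Subalgebra}\label{S:borel}

\subsection{Koszul Objects}
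In this subsection and the next we work in $\bD(u_{\zeta}(\fb))$ and write
$\HH^{\bullet}(Y)=\Ext^{\bullet}(\C,Y)$. For a nonzero homogeneous $f\in S$, let $K(f)$ be
the cone of $f$. It comes with a map $\C\to K(f)$.

\begin{lemma}\label{L:koszul}
Let $f_{1},\dots,f_{c}\in S$ be nonzero and homogeneous, let
$K=K(f_{1})\otimes\dots\otimes K(f_{c})$, and let $Y\in\bD(u_{\zeta}(\fb))$.
\begin{itemize}
\item[(a)] Each $f_{i}$ kills $K$.
\item[(b)] $V_{\fb}(K\otimes Y)=V_{\fb}(Y)\cap\ZZ(f_{1},\dots,f_{c})$.
\item[(c)] If every $f_{i}$ vanishes on $V_{\fb}(Y)$, then $Y\in\Thick(K\otimes Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The module $\HH^{\bullet}(K(f))=S/(f)$ vanishes in odd degrees. By the defining
triangle, an endomorphism of $K(f)$ of even degree is therefore determined by its
composite with $\C\to K(f)$. For homogeneous $s\in S$, the composites for $s\otimes K(f)$
and $K(f)\otimes s$ are both the class of $s$ in $S/(f)$. So these two endomorphisms
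agree, and they vanish for $s=f$. In $f_{i}\otimes K$ we may thus move $f_{i}$ to the
right until it meets $K(f_{i})$.

For (b) and (c), induction reduces us to a single element $f$.

(b) The object $K(f)\otimes Y$ lies in $\Thick(Y)$ and is killed by $f$. This gives one
inclusion. The $S$-module $A=\Ext^{\bullet}(Y,Y)$ is finitely generated with support
$V_{\fb}(Y)$. Hence $A/fA$ has support $V_{\fb}(Y)\cap\ZZ(f)$. It embeds in
$\Ext^{\bullet}(Y,K(f)\otimes Y)$, which gives the other inclusion.

(c) Some power $f^{m}$ kills $Y$, so $Y$ is a summand of the cone of $f^{m}\otimes Y$. By
the octahedral axiom this cone lies in $\Thick(K(f)\otimes Y)$.
\end{proof}

\subsection{Complexes Built from the Trivial Module}
Let $Y\in\Thick(\C)$ and let $\fq$ be a homogeneous prime of $S$. Then
\begin{equation}\label{E:detect}
\ZZ(\fq)\subseteq V_{\fb}(Y)\quad\Longleftrightarrow\quad\HH^{\bullet}(Y)_{\fq}\neq0 .
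\end{equation}
Indeed, if $\HH^{\bullet}(Y)_{\fq}=0$ then $\Ext^{\bullet}(Y',Y)_{\fq}=0$ for all
$Y'\in\Thick(\C)$, including $Y'=Y$. The other direction is clear.

\begin{prop}\label{P:smallHopkins}
Let $Q,N\in\bD(u_{\zeta}(\fb))$ with $Q\in\Thick(\C)$ and
$V_{\fb}(N)\subseteq V_{\fb}(Q)$. Then $N$ lies in
$\bJ=\Thick(Q\otimes Y\mid Y\in\bD(u_{\zeta}(\fb)))$.
\end{prop}

\begin{proof}
We use Noetherian induction on $V_{\fb}(N)$ and may assume $N\neq0$. Let $\fq$ be the
ideal of an irreducible component of $V_{\fb}(N)$. The ideal of $V_{\fb}(N)$ generates the
maximal ideal of the regular local ring $S_{\fq}$. It therefore contains homogeneous
elements $f_{1},\dots,f_{c}$ that form a regular system of parameters of $S_{\fq}$. Let
$K=K(f_{1})\otimes\dots\otimes K(f_{c})$, with its canonical map $\iota:\C\to K$. The long
exact sequences show that $\HH^{\bullet}(K)_{\fq}$ is the residue field $k(\fq)$,
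generated by $\iota$.

The $f_{i}$ kill $K\otimes Q$, so $\HH^{\bullet}(K\otimes Q)_{\fq}$ is a
finite-dimensional vector space over $k(\fq)$. It is nonzero by Lemma~\ref{L:koszul}(b)
and \eqref{E:detect}. Choose a basis consisting of maps $\C[-n_{j}]\to K\otimes Q$. Each
of them extends along $\iota$, because $K$ is obtained from $\C$ by successively taking
cones of $f_{c},\dots,f_{1}$, and these elements kill the target. We obtain a triangle
\[
\textstyle\bigoplus_{j}K[-n_{j}]\to K\otimes Q\to C\to
\]
in $\Thick(\C)$ in which the sum is nonempty and $\HH^{\bullet}(C)_{\fq}=0$.

Tensor this triangle on the right with $N$. The middle term lies in
$\Thick(Q\otimes N)\subseteq\bJ$. The third term lies in $\Thick(N)$, so its support is
contained in $V_{\fb}(C)\cap V_{\fb}(N)$. By \eqref{E:detect} this is a proper subset of
$V_{\fb}(N)$, and $C\otimes N\in\bJ$ by induction. Hence $K\otimes N\in\bJ$, and
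$N\in\bJ$ by Lemma~\ref{L:koszul}(c).
\end{proof}

\subsection{From the Small Borel to the Big Borel}
The next lemma rests on the fact that, in characteristic zero, $\HH^{i}(B,-)=0$ for $i>d$.

\begin{lemma}\label{L:descent}
Let $\xi:F\to\C$ be a morphism in $\bD_{B}$ and let $N\in\bD_{B}$. If $\xi\otimes N$ is
zero over $u_{\zeta}(\fb)$, then $\xi^{\otimes(d+1)}\otimes N=0$ in $\bD_{B}$.
\end{lemma}

\begin{proof}
The spectral sequence (F1) gives each $\Hom_{\bD_{B}}(Y',Y)$ a functorial decreasing
filtration with $d+1$ layers. A morphism that is zero over $u_{\zeta}(\fb)$ induces zero
on the $E_{2}$-page, so composing with it raises the filtration. A composite of $d+1$ such
morphisms is therefore zero. Now $\xi^{\otimes(d+1)}\otimes N$ is the composite of the
morphisms $F^{\otimes i}\otimes\xi\otimes N$ for $0\le i\le d$.
\end{proof}

\begin{theorem}\label{T:borelHopkins}
Let $Q\in\Dtriv$ and $N\in\bD_{B}$ with $V_{\fb}(N)\subseteq V_{\fb}(Q)$. Then $N$ lies in
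$\Thick(Q\otimes Y\mid Y\in\bD_{B})$.
\end{theorem}

\begin{proof}
Complete the coevaluation to a triangle $F\xrightarrow{\xi}\C\to Q\otimes Q^{*}\to$ in
$\bD_{B}$. The map $Q\to Q\otimes Q^{*}\otimes Q$ is split injective, so $\xi\otimes Q=0$.

Consider the objects $Y\in\bD(u_{\zeta}(\fb))$ with $\xi^{\otimes m}\otimes Y=0$ for some
$m$. They form a thick subcategory. To see this, let $Y_{1}\to Y\to Y_{2}\to$ be a
triangle with $\xi^{\otimes m_{i}}\otimes Y_{i}=0$. Then $\xi^{\otimes m_{2}}\otimes Y$
factors through $Y_{1}$, and so $\xi^{\otimes m_{1}}\otimes\xi^{\otimes m_{2}}\otimes Y=0$.
This subcategory contains every $Q\otimes Y$, and $Q$ restricts to an object of
$\Thick(\C)$. By Proposition~\ref{P:smallHopkins} it contains $N$.

Lemma~\ref{L:descent}, applied to a tensor power of $\xi$, now gives
$\xi^{\otimes m}\otimes N=0$ in $\bD_{B}$ for some $m$. Thus $N$ is a summand of the cone
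of $\xi^{\otimes m}\otimes N$. This morphism is the composite of the morphisms
$\xi\otimes F^{\otimes i}\otimes N$ for $0\le i<m$, whose cones are
$Q\otimes Q^{*}\otimes F^{\otimes i}\otimes N$. The octahedral axiom finishes the proof.
\end{proof}

\section{Induction and Wall Crossing}\label{S:wall}

\subsection{Translation Functors}\label{SS:translation}
For $\lambda\in X(T)$ define
\[
I_{\lambda}:\Dtriv\to\bD_{\lambda},\qquad I_{\lambda}Q=\Ind(Q\otimes\lambda).
\]
The values lie in $\bD_{\lambda}$ by (F4), since
$\lambda+\ell\Z\Phi\subseteq W_{\ell}\cdot\lambda$.

We recall two combinatorial facts; cf.\ \cite[II.6.3, II.7.7]{Jan}. First, every wall of
an alcove contains a weight that lies on no other reflecting hyperplane. It is enough to
treat the bottom alcove. For its lower walls take the weights $-\omega_{i}$. For its upper
wall take a dominant $\mu$ with $\langle\mu,\alpha_{0}^{\vee}\rangle=\ell-h+1$. Such a
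$\mu$ exists because $\ell-h+1\ge2$ and the numbers
$\langle\omega_{i},\alpha_{0}^{\vee}\rangle$ include either $1$ or both $2$ and $3$.

Second, let $\lambda,\mu\in X(T)$ lie in the closure of one alcove, and let $L$ be the
simple $U_{\zeta}(\fg)$-module with extreme weight $\mu-\lambda$. Then the weights of
$\lambda\otimes L$ in $W_{\ell}\cdot\mu$ are the elements of $\Stab(\lambda)\cdot\mu$,
each with multiplicity one. Indeed, no reflecting hyperplane strictly separates $\lambda$
from a point of $W_{\ell}\cdot\mu$ nearest to it. The nearest points are therefore the
elements of $\Stab(\lambda)\cdot\mu$. They differ from $\lambda$ by extreme weights of
$L$, and no weight of $L$ is longer than these.

Each alcove contains exactly one point $\lambda$ of $W_{\ell}\cdot0$, and
$\Stab(\lambda)$ is trivial. Let $\mu$ lie in the closure of that alcove, with $L$ as
above. The tensor identity and a composition series of $\lambda\otimes L$ give
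\begin{equation}\label{E:onto}
\pr_{\mu}(I_{\lambda}Q\otimes L)\cong\pr_{\mu}\Ind(Q\otimes\lambda\otimes L)\cong I_{\mu}Q .
\end{equation}

Call $\lambda,\lambda'\in W_{\ell}\cdot0$ \emph{adjacent} if their alcoves share a wall.
Any two points of $W_{\ell}\cdot0$ are joined by a chain of adjacent ones. For an adjacent
pair choose a weight $\mu$ on the common wall with
$\Stab(\mu)\cdot\lambda=\{\lambda,\lambda'\}$. The same module $L$ then serves for
$\lambda$ and $\lambda'$. The translation functors
\[
\Psi=\pr_{\mu}(-\otimes L):\bD_{0}\to\bD_{\mu},\qquad
\Psi'=\pr_{0}(-\otimes L^{*}):\bD_{\mu}\to\bD_{0}
\]
are adjoint on both sides, and $\Psi I_{\lambda}\cong I_{\mu}\cong\Psi I_{\lambda'}$ by
\eqref{E:onto}. The factors in a composition series of $\mu\otimes L^{*}$ that lie in
$W_{\ell}\cdot0$ are $\lambda$ and $\lambda'$, once each. Label them so that $\lambda$
comes first. Applying $\pr_{0}\Ind(Q\otimes-)$ yields a triangle, natural in $Q\in\Dtriv$,
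\begin{equation}\label{E:triangle}
I_{\lambda}Q\xrightarrow{\;a_{Q}\;}\Psi'I_{\mu}Q\xrightarrow{\;b_{Q}\;}I_{\lambda'}Q\to .
\end{equation}

\begin{prop}\label{P:twist}
If $Q\in\Dtriv$ and $Y\in\bD_{B}$, then $\Ind(Q\otimes Y)\in\Tensor(\Ind Q)$.
\end{prop}

\begin{proof}
Let $\lambda,\lambda'$ be adjacent. If a thick tensor ideal contains one of $I_{\lambda}Q$
and $I_{\lambda'}Q$, then it contains $I_{\mu}Q$ by \eqref{E:onto}. It then contains
$\Psi'I_{\mu}Q$, and hence all three terms of \eqref{E:triangle}. Starting from
$I_{0}Q=\Ind Q$, we see that $\Tensor(\Ind Q)$ contains $I_{\lambda}Q$ for all
$\lambda\in W_{\ell}\cdot0$. Every weight lies in the closure of an alcove, so by
\eqref{E:onto} it contains $I_{\mu}Q$ for all $\mu\in X(T)$. The characters generate
$\bD_{B}$, and the result follows.
\end{proof}

\subsection{Morphisms across a Wall}
Keep the notation of \eqref{E:triangle}. Let
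\[
\tilde a_{Q}:\Psi I_{\lambda}Q\to I_{\mu}Q,\qquad
\tilde b_{Q}:I_{\mu}Q\to\Psi I_{\lambda'}Q
\]
be the morphisms that correspond to $a_{Q}$ and $b_{Q}$ under the two adjunctions.

\begin{lemma}\label{L:mates}
The morphisms $\tilde a_{Q}$ and $\tilde b_{Q}$ are isomorphisms for all $Q\in\Dtriv$.
\end{lemma}

\begin{proof}
The objects $Q$ for which this holds form a triangulated subcategory $\bJ$. Suppose that
$Q=\ell\nu$, where $\nu\in\Z\Phi$ is \emph{large} in the sense that $\lambda+\ell\nu$,
$\lambda'+\ell\nu$, and $\mu+\ell\nu$ are dominant. By (F3), the triangle
\eqref{E:triangle} is then a short exact sequence of nonzero modules, so $a_{Q}$ and
$b_{Q}$ are nonzero. Thus $\tilde a_{Q}$ and $\tilde b_{Q}$ are nonzero maps between
modules isomorphic to $H^{0}(\mu+\ell\nu)$, and $Q\in\bJ$.

Next let $E$ be a $G$-module with weights in $\Z\Phi$. The functor $E^{[1]}\otimes-$
commutes with $\Ind$. It also commutes with the block projections, because
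$E^{[1]}\otimes L(\kappa)$ is a submodule of $\Ind(E^{[1]}\otimes\kappa)\in\bD_{\kappa}$
for dominant $\kappa$. The maps $a_{Q}$, $b_{Q}$ and the two adjunctions are built from
these projections, the tensor identity, and morphisms of the tensor factors to the right
of $Q$. Hence $\tilde a_{E^{[1]}\otimes Q}$ is identified with
$E^{[1]}\otimes\tilde a_{Q}$, and likewise for $\tilde b$. So $\bJ$ is stable under
$E^{[1]}\otimes-$.

Finally, given $\kappa\in\Z\Phi$, choose a dominant $\nu\in\Z\Phi$ such that $\kappa+\nu$
is large. Let $E$ be the simple $G$-module with lowest weight $-\nu$. Exterior
multiplication by a lowest weight vector gives a finite exact sequence of $B$-modules
\[
0\to\kappa\to E\otimes(\kappa+\nu)\to\Lambda^{2}E\otimes(\kappa+2\nu)\to\cdots\to0 .
\]
After applying $(-)^{[1]}$, every term but the first lies in $\bJ$. Therefore
$\ell\kappa\in\bJ$.
\end{proof}

\begin{prop}\label{P:dimension}
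For $Q,Q'\in\Dtriv$, the dimension of $\Hom_{\bD}(I_{\lambda}Q,I_{\lambda}Q')$ is the same
for all $\lambda\in W_{\ell}\cdot0$.
\end{prop}

\begin{proof}
It suffices to compare adjacent $\lambda$ and $\lambda'$. Define
\[
\theta^{i}:\Ext^{i}(I_{\mu}Q,I_{\mu}Q')\to\Ext^{i}(I_{\lambda}Q,I_{\lambda'}Q'),
\qquad g\mapsto b_{Q'}\circ\Psi'g\circ a_{Q}.
\]
The morphisms $\Psi'g\circ a_{Q}$ and $b_{Q'}\circ\Psi'g$ are adjoint to
$g\circ\tilde a_{Q}$ and $\tilde b_{Q'}\circ g$. By Lemma~\ref{L:mates}, these two
assignments identify the source of $\theta^{i}$ with
$\Ext^{i}(I_{\lambda}Q,\Psi'I_{\mu}Q')$ and with $\Ext^{i}(\Psi'I_{\mu}Q,I_{\lambda'}Q')$,
respectively.

Apply $\Hom(I_{\lambda}Q,-)$ to the triangle \eqref{E:triangle} for $Q'$, and apply
$\Hom(-,I_{\lambda'}Q')$ to the triangle for $Q$. The same maps $\theta^{i}$ occur in both
long exact sequences, and we obtain exact sequences
\begin{gather*}
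0\to\coker\theta^{-1}\to\Hom(I_{\lambda}Q,I_{\lambda}Q')\to\ker\theta^{0}\to0,\\
0\to\coker\theta^{-1}\to\Hom(I_{\lambda'}Q,I_{\lambda'}Q')\to\ker\theta^{0}\to0.
\end{gather*}
The middle terms thus have equal dimension.
\end{proof}

\subsection{The Induction Theorem}
We can now derive the equivalence of \cite{ABG}.

\begin{theorem}\label{T:induction}
The functor $\Ind:\Dtriv\to\bD_{0}$ is an equivalence.
\end{theorem}

\begin{proof}
Let $\chi=\ell\nu$ with $\nu\in\Z\Phi$, and let $Q\in\Dtriv$. Compare $\lambda=0$ with
$\lambda=-\ell\nu$ in Proposition~\ref{P:dimension}. Since $\Ind\C=\C$, we get
\begin{equation}\label{E:dimension}
\dim\Hom(\Ind\chi,\Ind Q)=\dim\Hom(\C,\Ind(Q\otimes\chi^{*}))=\dim\Hom(\chi,Q).
\end{equation}
Suppose that $g:\chi\to Q$ is nonzero but $\Ind g=0$, and let $C\in\Dtriv$ be the cone of
$g$. By weights $\Ext^{1}_{\bD_{B}}(\chi,\chi)=0$, so
$\dim\Hom(\chi,C)=\dim\Hom(\chi,Q)-1$. On the other hand $\Ind Q$ is a summand of
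$\Ind C$, so \eqref{E:dimension} for $C$ and $Q$ gives
$\dim\Hom(\chi,C)\ge\dim\Hom(\chi,Q)$. This is a contradiction. Hence
$\Hom(\chi,Q)\to\Hom(\Ind\chi,\Ind Q)$ is injective, and by \eqref{E:dimension} it is
bijective. The characters $\chi$ generate $\Dtriv$, so $\Ind$ is fully faithful on it.

The essential image is therefore a triangulated subcategory of $\bD_{0}$. Every dominant
$\lambda\in W_{\ell}\cdot0$ satisfies $w\cdot\lambda\in\ell\Z\Phi$ for some $w\in W$, so
the image contains $\Ind(w\cdot\lambda)$. By (F4) and induction on $\lambda$, it contains
$L(\lambda)$. These modules generate $\bD_{0}$.
\end{proof}

\section{Classification of Tensor Ideals}\label{S:classification}

\subsection{Realization}
Over a commutative $\C$-algebra $A$, the Koszul complex of a map $E\otimes A\to A$ is a
high symmetric power of its cone. A braiding is enough to imitate this construction.

\begin{prop}\label{P:realization}
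Every closed $G$-stable subset $Z\subseteq\NN$ equals $V_{\fg}(M)$ for some $M\in\bD$.
\end{prop}

\begin{proof}
We may assume $Z\neq\varnothing$. Write $Z=\ZZ(E)$ with $E\subseteq R^{n}$ as in
Section~\ref{SS:supports}, and complete \eqref{E:phi} to a triangle
\[
E^{[1]}[-n]\xrightarrow{\;\phi_{E}\;}\C\xrightarrow{\;\iota\;}C
\xrightarrow{\;\partial\;}E^{[1]}[1-n].
\]
Fix $k>\dim E$. Lift each permutation of $k$ letters to the braid group in any way, and
let $\sigma$ be the average of these $k!$ lifts. Then $\sigma$ acts on $Y^{\otimes k}$,
naturally in $Y\in\bD$. For $Y=\C$ it is the identity. For $Y=E^{[1]}[1-n]$ the braiding
is minus the flip, by (F5) and because $1-n$ is odd. There $\sigma$ is the antisymmetrizer
of $E^{\otimes k}$, which is zero. Hence the endomorphism $\sigma$ of $C^{\otimes k}$
satisfies
\[
\sigma\circ\iota^{\otimes k}=\iota^{\otimes k},\qquad\partial^{\otimes k}\circ\sigma=0 .
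\]
The endomorphism algebra of $C^{\otimes k}$ is finite-dimensional. So there is a
polynomial $p$ with $p(0)=0$ and $p(1)=1$ such that $e=p(\sigma)$ is idempotent. Then $e$
satisfies the same two identities. Let $M$ be the summand of $C^{\otimes k}$ defined by
$e$.

Work over $u_{\zeta}(\fg)$ and let $f\in E$. Since $\iota\circ f=0$, the map $f\otimes C$
factors through $\partial$. By \eqref{E:central} its $k$th tensor power is
$f^{k}\otimes C^{\otimes k}$, which therefore factors through $\partial^{\otimes k}$. As
$\partial^{\otimes k}\circ e=0$, the element $f^{k}$ kills $M$. Thus
$V_{\fg}(M)\subseteq Z$.

Now work over $u_{\zeta}(\fb)$. Let $K$ be the Koszul object of Lemma~\ref{L:koszul} for a
basis of the image of $E$ in $S$. Then $V_{\fb}(K)=Z\cap\fu$ and $\phi_{E}\otimes K=0$. So
$\iota\otimes K$ is split injective, and hence so is $\iota^{\otimes k}\otimes K$. The
latter factors through $M\otimes K$, so $K$ is a summand of $M\otimes K$. This gives
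$Z\cap\fu\subseteq V_{\fb}(M)\subseteq V_{\fg}(M)$. Since $V_{\fg}(M)$ is $G$-stable and
every nilpotent orbit meets $\fu$, we conclude that $Z\subseteq V_{\fg}(M)$.
\end{proof}

\subsection{Naturality}
We next compare supports over $\fg$ and over $\fb$.

\begin{theorem}\label{T:naturality}
For $M\in\bD$ one has $V_{\fg}(M)=G\cdot V_{\fb}(M)$ and $V_{\fb}(M)=V_{\fg}(M)\cap\fu$.
\end{theorem}

\begin{proof}
We may assume $M\neq0$. The proof has three steps.

\medskip\noindent
(1) The set $Z=G\cdot V_{\fb}(M)$ is contained in $V_{\fg}(M)$. It is closed, because
$V_{\fb}(M)$ is closed and $B$-stable and $G/B$ is complete. Write $Z=\ZZ(E)$ as in
Section~\ref{SS:supports}. By the Nullstellensatz, $\phi_{E}^{\otimes m}\otimes M$ is zero
over $u_{\zeta}(\fb)$ for large $m$. After increasing $m$ it is zero in $\bD_{B}$ by
Lemma~\ref{L:descent}, and hence in $\bD$ by (F3). So $f^{m}$ kills $M$ over
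$u_{\zeta}(\fg)$ for all $f\in E$, and $V_{\fg}(M)=Z$.

\medskip\noindent
(2) Let $\alpha\in\Pi$, let $P$ be the corresponding minimal parabolic subgroup, and let
$\fu_{\alpha}$ be the Lie algebra of its unipotent radical. We claim that
\begin{equation}\label{E:rankone}
P\cdot(V_{\fb}(M)\cap\fu_{\alpha})\subseteq V_{\fb}(M).
\end{equation}
Let $\St$ be the simple $U_{\zeta}(\fp)$-module of highest weight $\tau=(\ell-1)\rho$.
This is the Steinberg module for $\mathfrak{sl}_{2}$: it has dimension $\ell$ and remains
simple over $u_{\zeta}(\fp)$. Since $V_{\fp}(M\otimes\St)$ is $P$-stable, it suffices to
prove
\[
V_{\fb}(M)\cap\fu_{\alpha}\subseteq V_{\fb}(M\otimes\St)
\subseteq V_{\fp}(M\otimes\St)\subseteq V_{\fb}(M).
\]
The middle inclusion is clear.

For the last inclusion, consider the $u_{\zeta}(\fp)$-module coinduced from the
$u_{\zeta}(\fb)$-module $\tau$. It has dimension $\ell$ and receives a nonzero map from
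$\St$, so it is isomorphic to $\St$. Frobenius reciprocity and the tensor identity give an
$R$-linear isomorphism
\[
\Ext^{\bullet}_{u_{\zeta}(\fp)}(M\otimes\St,M\otimes\St)\cong
\Ext^{\bullet}_{u_{\zeta}(\fb)}(M\otimes\St,M\otimes\tau).
\]
Hence an element that kills $M$ over $u_{\zeta}(\fb)$ kills $M\otimes\St$ over
$u_{\zeta}(\fp)$.

For the first inclusion, note that each $U_{\zeta}(\fb)$-module $\St\otimes\lambda$ has
basis $F_{\alpha}^{i}v$, $0\le i<\ell$, where $v$ is a highest weight vector. The
generators $F_{\beta}$ with $\beta\neq\alpha$ and all the $F_{\beta}^{(\ell)}$ act by
zero. So there is an exact sequence of $U_{\zeta}(\fb)$-modules
\[
0\to-\ell\alpha\to\St\otimes(-\tau-\alpha)\to\St\otimes(-\tau)\to\C\to0,
\]
whose middle map sends the highest weight vector to $F_{\alpha}v$. Over $u_{\zeta}(\fb)$
its class is an element $x\in S^{2}=\fu^{*}$ of weight $\alpha$, so $x$ vanishes on
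$\fu_{\alpha}$. The two middle terms form a complex that is a shift of the cone of $x$.
The cone of $M\otimes x$ is therefore built from objects $M\otimes\St\otimes\lambda$, and
is supported in $V_{\fb}(M\otimes\St)$. By \eqref{E:central} and the surjectivity of
$R\to S$, it is also the cone of $x\otimes M$. Its support is thus
$V_{\fb}(M)\cap\ZZ(x)$, by Lemma~\ref{L:koszul}(b) if $x\ne0$ and trivially otherwise.
This proves \eqref{E:rankone}.

\medskip\noindent
(3) By (1), the Bruhat decomposition, and $B$-stability, it remains to show the following.
If $y\in V_{\fb}(M)$, and $\dot wy\in\fu$ for a representative $\dot w$ of $w\in W$, then
$\dot wy\in V_{\fb}(M)$. We use induction on the length of $w$. If $w\neq1$, choose
$\alpha\in\Pi$ with $w\alpha<0$. Then $\dot w$ sends $\fg_{-\alpha}$ to a positive root
space, so $y\in\fu_{\alpha}$. By \eqref{E:rankone}, $\dot s_{\alpha}y\in V_{\fb}(M)$. Now
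apply the induction hypothesis to $ws_{\alpha}$ and $\dot s_{\alpha}y$.
\end{proof}

\subsection{Hopkins' Theorem}
We now combine the results of Sections~\ref{S:borel} and~\ref{S:wall}.

\begin{theorem}\label{T:Hopkins}
Let $M,N\in\bD$. If $V_{\fg}(N)\subseteq V_{\fg}(M)$, then $N\in\Tensor(M)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T:induction} there is $Q\in\Dtriv$ with
$\Ind Q\cong\pr_{0}(M\otimes M^{*})$. In particular, $\Ind Q\in\Tensor(M)$.

Left and right duals in $\bD$ are isomorphic, so there is an evaluation map
$M\otimes M^{*}\to\C$. It factors through a morphism $\Ind Q\to\C=\Ind\C$, and by fullness
this is induced by a morphism $Q\to\C$. By naturality of the counit $\Ind Q\to Q$, the
evaluation map factors through $Q$ in $\bD_{B}$. The split surjection
$M\otimes M^{*}\otimes M\to M$ then factors through $Q\otimes M$. So $M$ is a summand of
$Q\otimes M$, and $V_{\fb}(M)\subseteq V_{\fb}(Q)$. With Theorem~\ref{T:naturality} this
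gives
\[
V_{\fb}(N)\subseteq V_{\fg}(M)\cap\fu=V_{\fb}(M)\subseteq V_{\fb}(Q).
\]
By Theorem~\ref{T:borelHopkins}, $N\in\Thick(Q\otimes Y\mid Y\in\bD_{B})$. Applying $\Ind$
and Proposition~\ref{P:twist}, we obtain
\[
N\cong\Ind N\in\Thick(\Ind(Q\otimes Y)\mid Y\in\bD_{B})
\subseteq\Tensor(\Ind Q)\subseteq\Tensor(M).\qedhere
\]
\end{proof}

\begin{cor}\label{C:derived}
The following statements hold.
\begin{itemize}
\item[(a)] The assignment $Z\mapsto\bI_{Z}=\{M\in\bD\mid V_{\fg}(M)\subseteq Z\}$ is a
bijection from the closed $G$-stable subsets of $\NN$ to the thick tensor ideals of $\bD$.
Its inverse sends $\bI$ to $\bigcup_{M\in\bI}V_{\fg}(M)$.
\item[(b)] $V_{\fg}(M\otimes N)=V_{\fg}(M)\cap V_{\fg}(N)$ for all $M,N\in\bD$.
\end{itemize}
\end{cor}

\begin{proof}
(a) Each $\bI_{Z}$ is a thick tensor ideal, and by Proposition~\ref{P:realization} the
union of the supports of its objects is $Z$. Conversely, let $\bI$ be a thick tensor ideal
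and let $Z$ be the union of the supports of its objects. There are finitely many nilpotent
orbits, so $Z=V_{\fg}(M)$ for a finite direct sum $M$ of objects of $\bI$. Then
$\bI_{Z}\subseteq\Tensor(M)\subseteq\bI\subseteq\bI_{Z}$ by Theorem~\ref{T:Hopkins}.

(b) One inclusion follows from $M\otimes N\cong N\otimes M$. For the other, choose
$K\in\bD$ with support $V_{\fg}(M)\cap V_{\fg}(N)$. Then $K$ lies in both $\Tensor(M)$ and
$\Tensor(N)$, so $K\otimes K\in\Tensor(M\otimes K)\subseteq\Tensor(M\otimes N)$. Since $K$
is a summand of $K\otimes K^{*}\otimes K$, it also lies in $\Tensor(M\otimes N)$. Hence
$V_{\fg}(K)\subseteq V_{\fg}(M\otimes N)$.
\end{proof}

\subsection{Thick Tensor Ideals of the Stable Category}
Let $\bK^{c}=\stmod(U_{\zeta}(\fg))$. Let $X=G\text{-}\Proj(\C[\NN])$ be the space of
$G$-prime homogeneous ideals other than the irrelevant one, with the quotient topology
from the map $\Proj R\to X$, $\fq\mapsto\bigcap_{g\in G}g\fq$. Since $G$ is connected and
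has finitely many orbits on $\NN$, the points of $X$ are the ideals of the closures of the
nonzero orbits. The closed subsets of $X$ correspond to the nonempty closed $G$-stable
subsets of $\NN$. As $X$ is finite, specialization closed subsets are closed.

The support $V(M)\subseteq X$ used in \cite{BKN} is the image of
$\{\fq\in\Proj R\mid\Ext^{\bullet}_{u_{\zeta}(\fg)}(M,M)_{\fq}\neq0\}$. This localization
is nonzero exactly when $\fq$ contains the annihilator of the identity of $M$. Thus $V(M)$
is the set of nonzero orbits contained in $V_{\fg}(M)$.

\begin{theorem}\label{T:classification}
With $\ell>h$ as in Section~\ref{SS:notation}, the maps
\[
\Gamma(\bI)=\bigcup_{M\in\bI}V(M),\qquad
\Theta(Y)=\{M\in\bK^{c}\mid V(M)\subseteq Y\}
\]
are mutually inverse bijections between the thick tensor ideals of $\bK^{c}$ and the
specialization closed subsets of $X$.
\end{theorem}

\begin{proof}
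By (F6), the bounded complexes of projectives form a nonzero ideal of $\bD$ whose objects
are supported in $\{0\}$. By Corollary~\ref{C:derived}(a) this ideal is $\bI_{\{0\}}$.
Thick tensor ideals of $\bK^{c}=\bD/\bI_{\{0\}}$ correspond to those of $\bD$ that contain
$\bI_{\{0\}}$, that is, to the $\bI_{Z}$ with $Z\neq\varnothing$. Every object of $\bD$
becomes isomorphic in $\bK^{c}$ to a module, and the two have the same support away from
$0$. The theorem now follows from Corollary~\ref{C:derived}(a).
\end{proof}

This also classifies the thick tensor ideals of $\fdmod(U_{\zeta}(\fg))$, meaning the
tensor ideals that are closed under summands and have the two-out-of-three property for
short exact sequences. If such an ideal contains a module $M\neq0$, then it contains every
projective $N$, since $M^{*}\otimes M\otimes N\to N$ splits. So the nonzero ones are the
same as the thick tensor ideals of $\bK^{c}$. Matching the zero ideal with $\varnothing$,
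we obtain a bijection with all closed $G$-stable subsets of $\NN$.

\subsection{The Balmer Spectrum}
Recall that $\Spc(\bK^{c})$ is the set of prime thick tensor ideals. Its closed sets are
the intersections of the sets $\{\bP\mid M\notin\bP\}$, $M\in\bK^{c}$.

\begin{theorem}\label{T:spc}
With $\ell>h$ as in Section~\ref{SS:notation}, the map
$x\mapsto\bP_{x}=\{M\in\bK^{c}\mid x\notin V(M)\}$ is a homeomorphism
\[
G\text{-}\Proj(\C[\NN])\xrightarrow{\ \sim\ }\Spc(\stmod(U_{\zeta}(\fg))).
\]
\end{theorem}

\begin{proof}
Each $\bP_{x}$ is prime by Corollary~\ref{C:derived}(b). By
Proposition~\ref{P:realization}, the sets $V(M)$ are exactly the closed subsets of $X$.
Distinct points of $X$ have distinct closures, so the map is injective.

Let $\Theta(Y)$ be prime, so that $X\setminus Y$ is nonempty. Suppose that $x_{1}$ and
$x_{2}$ are distinct minimal orbits in $X\setminus Y$ for the closure order. Choose $M_{i}$
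with $V(M_{i})=\overline{\{x_{i}\}}$. Then $M_{1}\otimes M_{2}$ lies in $\Theta(Y)$ while
neither factor does, a contradiction. So $X\setminus Y$ has a unique minimal orbit $x$. A
closed set is then contained in $Y$ exactly when it omits $x$, and $\Theta(Y)=\bP_{x}$.

The map is thus bijective. It carries $V(M)$ to $\{\bP\mid M\notin\bP\}$, so it is a
homeomorphism.
\end{proof}

\end{document}
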